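\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Talagrand's rounding problem for decreasing families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A recently proved conjecture of M.\ Talagrand says that the expectation-threshold $q$ and the fractional expectation-threshold $q_f$ of an increasing family agree up to a constant factor. We study the same comparison for decreasing families, where a cover is a system of containers. Here the statement is false: on $N$ points the ratio $q/q_f$ can be of order $\sqrt{\log N/\log\log N}$ or more. We also show that this is nearly as large as it gets, by proving the dimension-free bound
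\[
q\le Kq_f\sqrt{\log(2/q_f)}
\]
for every decreasing family. So the worst ratio is $(\log N)^{1/2+o(1)}$. Finally, the worst ratio of $q$ to the actual threshold is $\Theta(\sqrt N)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $V$ be a set of size $N$, and let $\mu_p$ be the law of the random subset of $V$ that includes the points independently, each with probability $p$. All increasing or decreasing families in the statements of this section are assumed to be different from $\emptyset$ and $2^V$. The \emph{threshold} $p_c$ of such a family is the value of $p$ at which its measure is $1/2$.

Following Talagrand~\cite{Tal}, call an increasing $\F\sub2^V$ \emph{weakly $p$-small} if some $\lambda:2^V\to[0,\infty)$ satisfies
\[
\sum_{S\sub F}\lambda_S\ge1\quad\forall F\in\F
\qquad\text{and}\qquad
\sum_S\lambda_Sp^{|S|}\le1/2,
\]
and \emph{$p$-small} if there is such a $\lambda$ with values in $\{0,1\}$. The largest $p$'s with these two properties are, respectively, the \emph{fractional expectation-threshold} $q_f(\F)$ and the \emph{expectation-threshold} $q(\F)$. One has $q(\F)\le q_f(\F)\le p_c(\F)$.

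Both inequalities are now understood. The threshold exceeds $q_f$ by a factor of at most $O(\log N)$ \cite{FKNP}, and the same is true with $q$ in place of $q_f$ \cite{PP}, as Kahn and Kalai~\cite{KK} had predicted. That $q$ and $q_f$ have the same order was conjectured by Talagrand~\cite[Conjecture~6.3]{Tal}, who treated $\lambda$'s supported on singletons. His two test cases were settled by DeMarco and Kahn~\cite{DK} and by Frankston, Kahn and Park~\cite{FKP}, and supports of bounded size by Dubroff, Kahn and Park~\cite{DKP} and Pham~\cite{Pham}. After a series of general bounds \cite{FP1,Pham,Park,FW}, the conjecture was proved in full by OpenAI; the constant below is due to Fischer and Person.

\begin{theorem}[\cite{OAI,FP2}]\label{up}
For every increasing $\F$, $\;q_f(\F)\le34\,q(\F)$.
\end{theorem}

This paper is about the other half of the subject: \emph{decreasing} families, such as the triangle-free graphs or the sets with no $3$-term progression. Say $\U\sub2^V$ \emph{covers} $\D\sub2^V$ if each $I\in\D$ is disjoint from some $U\in\U$. The complements of the members of $\U$ are then \emph{containers} for $\D$, and
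\begin{equation}\label{union}
\mu_p(\D)\le\sum_{U\in\U}(1-p)^{|U|}.
\end{equation}
This is the basic way in which containers \cite{BMS,ST} give information about random sets. For decreasing $\D$, the expectation-threshold $q(\D)$ is the least $p$ for which some cover makes the right side of \eqref{union} at most $1/2$. The fractional expectation-threshold $q_f(\D)$ is the least $p$ for which some $\lambda:2^V\to[0,\infty)$ satisfies
\begin{equation}\label{frac}
\sum_{S\cap I=\emptyset}\lambda_S\ge1\quad\forall I\in\D
\qquad\text{and}\qquad
\sum_S\lambda_S(1-p)^{|S|}\le1/2 .
\end{equation}
Now we have
\begin{equation}\label{chain}
1/(2N)\le p_c(\D)\le q_f(\D)\le q(\D),
\end{equation}
where the first inequality comes from $\mu_p(\D)\ge(1-p)^N$.

Formally there is nothing new in these definitions: $\F=\{V\sm I:I\in\D\}$ is increasing, with $q(\F)=1-q(\D)$ and $q_f(\F)=1-q_f(\D)$. But the parameters of $\F$ are close to $1$ in the cases of interest, and then the results quoted above say nothing about their distances from $1$. Indeed, Gunby, He and Narayanan~\cite{GHN} showed that the Kahn--Kalai prediction fails for decreasing families: for triangle-freeness there is a polynomial gap between $p_c$ and $q_f$. There remains the counterpart of Talagrand's conjecture.

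\begin{question}\label{Q}
Is $q(\D)=O(q_f(\D))$ for decreasing families $\D$? If not, how large can $q(\D)/q_f(\D)$ be?
\end{question}

Routine random sampling gives $q(\D)=O(q_f(\D)\log N)$. We know of no better general bound in the literature, and of no earlier example in which the ratio is unbounded. Our two main results show that the answer to the first question is no, and that the answer to the second is $(\log N)^{1/2+o(1)}$.

\begin{theorem}\label{MT}
There is a universal $K$ such that every decreasing $\D$ satisfies
\[
q(\D)\le K\,q_f(\D)\sqrt{\log(2/q_f(\D))}.
\]
In particular, by \eqref{chain}, $q(\D)\le Kq_f(\D)\sqrt{\log(4N)}$.
\end{theorem}

\begin{theorem}\label{LB}
There is a universal $c>0$ such that for each large $N$ some decreasing $\D$ on $N$ points satisfies
\[
q(\D)\ge c\,q_f(\D)\sqrt{\log N/\log\log N}.
\]
\end{theorem}

By \eqref{chain}, Theorem~\ref{LB} also shows that the exponent $1/2$ in the dimension-free bound of Theorem~\ref{MT} cannot be lowered. We have not been able to remove the factor $\sqrt{\log\log N}$ between the two theorems. The family in Theorem~\ref{LB} is simple: $V$ is a grid in $\RR^d$, and $\D$ consists of the sets that lie in a random half-space with probability at least $1/10$.

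The proofs do not use Theorem~\ref{up}. Multiplying the bounds of Theorems~\ref{up} and~\ref{MT} gives a comparison that is meaningful at all densities.

\begin{cor}\label{odds}
There is a universal $K$ such that for every increasing $\F$, with $q=q(\F)$ and $q_f=q_f(\F)$,
\[
\frac{q_f}{1-q_f}\le K\,\frac{q}{1-q}\,\sqrt{\log\frac{2}{1-q_f}}.
\]
\end{cor}

The simplest case of our results can be stated without reference to thresholds. Suppose that one \emph{random} container captures each member of $\D$ with constant probability. Independent samples then give $O(N)$ fixed containers, and it turns out that far fewer will do.

\begin{cor}\label{cont}
Fix $\varepsilon,\alpha\in(0,1)$. Suppose $C$ is a random subset of $V$, always of size at most $(1-\varepsilon)N$, with $\PP(I\sub C)\ge\alpha$ for each $I\in\D$. Then $\D$ has a system of
\[
\exp\big[O_{\varepsilon,\alpha}\big(\sqrt{\log N}\big)\big]
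\]
containers, each of size at most $(1-\varepsilon/56)N$. On the other hand, for $\varepsilon=1/2$, $\alpha=1/10$, any fixed $\delta>0$ and infinitely many $N$, there are such $\D$'s that require $\exp[\Omega(\sqrt{\log N/\log\log N})]$ containers of size at most $(1-\delta)N$.
\end{cor}

To complete the picture we determine the order of the largest gap between $p_c$ and $q$. This is much easier.

\begin{prop}\label{pc}
Every decreasing $\D$ satisfies $q(\D)\le160\sqrt N\,p_c(\D)$, and for each even $N$ there is a decreasing $\D$ with $q_f(\D)=\Omega(\sqrt N\,p_c(\D))$.
\end{prop}

Most of the work goes into a version of Theorem~\ref{MT} in which the sets in the support of $\lambda$ all have the same size. This is Theorem~\ref{core}, which is stated in Section~\ref{Orient}. We deduce Theorem~\ref{MT} from it in Section~\ref{Reduce} and prove it in Section~\ref{Core}. Theorem~\ref{LB} and Proposition~\ref{pc} are proved in Sections~\ref{Lower} and~\ref{Threshold}, which can be read independently of the rest.

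\section{Orientation}\label{Orient}

Logarithms are natural unless a base is shown, and implied constants without subscripts are universal. We write $\KL(Q\|P)$ for relative entropy, and recall that for any event $E$,
\begin{equation}\label{KL}
Q(E)\log(1/P(E))\le\KL(Q\|P)+\log2 .
\end{equation}
(This is the data processing inequality for the indicator of $E$.)

\medskip\noindent\emph{Sampling.}
Our covers will all come from the usual randomized rounding for set cover. (See \cite{Lov} for the corresponding greedy bound, and \cite{FP1} for its use in connection with Talagrand's conjecture.)

\begin{lemma}\label{sample}
Let $U$ be a random subset of $V$ and let $\B\sub2^V$ have size at most $e^M$, where $M\ge0$. Suppose
\[
\PP(U\cap B=\emptyset,\ |U|\ge u)\ge\beta>0\qquad\forall B\in\B .
\]
Then $\B$ is covered by at most $(M+2)/\beta$ sets, each of size at least $u$.
\end{lemma}

\begin{proof}
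Take $n=\lceil(M+1)/\beta\rceil$ independent copies of $U$ and keep those of size at least $u$. The expected number of uncovered members of $\B$ is at most $e^{M-\beta n}<1$.
\end{proof}

\noindent\emph{The uniform case.}
Here is the statement on which Theorem~\ref{MT} rests.

\begin{theorem}\label{core}
There is a universal $K_0$ for which the following holds. Let $T$ be a random $s$-element subset of $V$ with any distribution, where $s\ge1$. Let $k\ge1$ and
\[
L=\sqrt{1+(\log s)/k}.
\]
Then the family
\begin{equation}\label{DT}
\{I\sub V:\PP(T\cap I=\emptyset)\ge e^{-k}\}
\end{equation}
has a cover $\U$, with all members of size at least $s/56$, such that
\begin{equation}\label{corecost}
\sum_{U\in\U}\exp\big[-K_0kL\,|U|/s\big]\le e^{-k}.
\end{equation}
\end{theorem}

This already gives the first part of Corollary~\ref{cont}. Let $T$ consist of $s=\lceil\varepsilon N\rceil$ points of $V\sm C$ and let $k=\max\{1,\log(1/\alpha)\}$. Since $|U|\le s/\varepsilon$ for all $U$, \eqref{corecost} implies $|\U|\le\exp[K_0kL/\varepsilon]$.

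It may help to see where the square root comes from. Suppose $k=1$ and $s=N/2$. We can apply Lemma~\ref{sample} with $U=T$ and with $\B$ the whole family \eqref{DT}, but then $M$ may be of order $N$. Instead, given a small $\eta$, we enlarge each $I$ to a set $B$ that is ``nearly avoided'': when $T$ misses $I$, it contains any given point of $B$ with probability $O(\eta)$. There are so few such $B$'s that $\log M$ is only about $\log(1/\eta)$. To avoid $B$ entirely, we let $U$ be the set of points lying in many of $r$ independent copies of $T$. This works once $r\log(1/\eta)$ is a large multiple of $\log N$, and it gives $\beta=e^{-O(r)}$. The logarithm of the size of the cover is thus $O(r+\log(1/\eta))$, and we may take both terms to be of order $\sqrt{\log N}$.

In general $N$ need not be bounded in terms of $s$, and we also have to handle points that lie in $T$ with very small probability. For these, a union of many copies of $T$ is much larger than $T$ itself, and \eqref{corecost} allows correspondingly more sets.

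\section{Proof of Theorem~\ref{MT}}\label{Reduce}

In this section we take Theorem~\ref{core} for granted. Let $p=q_f(\D)$ and let $\lambda$ be as in \eqref{frac}. Since $q(\D)\le1$, we may assume $p\le1/2$. Define $t$ by $e^{-t}=1-p$, so that $p\le t\le2p$ and $t<3/4$.

For each integer $j\ge0$ let
\[
\mathcal S_j=\{S\sub V:2^{j-2}\le t|S|<2^{j-1}\}
\qquad\text{and}\qquad
\Lambda_j=\sum_{S\in\mathcal S_j}\lambda_S .
\]
The second condition in \eqref{frac} gives $\Lambda_j\le\frac12\exp[2^{j-1}]$. It also shows that the sets with $t|S|<1/4$ have total weight at most $e^{1/4}/2<2/3$. So, by the first condition, for each $I\in\D$ there is a $j$ with
\begin{equation}\label{goodj}
\sum\{\lambda_S:S\in\mathcal S_j,\ S\cap I=\emptyset\}\ge2^{-j}/6 .
\end{equation}

For $j$ with $\Lambda_j>0$ set $s_j=\lceil2^{j-2}/t\rceil$ and $k_j=2^{j+1}$. Generate $T_j$ by choosing $S\in\mathcal S_j$ with probability $\lambda_S/\Lambda_j$ and keeping any $s_j$ of its points. If \eqref{goodj} holds, then
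\[
\PP(T_j\cap I=\emptyset)\ge\frac{\exp[-2^{j-1}]}{3\cdot2^j}\ge e^{-k_j}.
\]
Thus $\D$ is covered by $\U=\bigcup_j\U_j$, where $\U_j$ is given by Theorem~\ref{core} for $T_j$ and $k_j$.

We have $k_j/s_j\le8t$. Also $s_j\le2^j/t$, whence $1+(\log s_j)/k_j\le2+\log(1/t)$. So with
\[
\tau=8K_0\,t\sqrt{2+\log(1/t)},
\]
\eqref{corecost} yields
\[
\sum_{U\in\U}e^{-\tau|U|}\le\sum_{j\ge0}e^{-k_j}<1/2 .
\]
It follows that $q(\D)\le1-e^{-\tau}\le\tau=O(p\sqrt{\log(2/p)})$.\qed

\section{Proof of Theorem~\ref{core}}\label{Core}

In this section $I$ always denotes a member of the family \eqref{DT}. We will use the relations
\begin{equation}\label{logs}
L\ge1\qquad\text{and}\qquad\log s\le kL^2 .
\end{equation}
Write $\PP_I$ and $\E_I$ for probability and expectation conditioned on $\{T\cap I=\emptyset\}$, and set
\[
a(x)=\PP(x\in T),\qquad m(x)=m_I(x)=\PP_I(x\in T),\qquad m(X)=\sum_{x\in X}m(x).
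\]
Then $\sum_xa(x)=m(V)=s$ and $m(x)\le e^ka(x)$. When $T_1,\dots,T_r$ are independent copies of $T$, we also use $\PP_I$ for the law obtained by conditioning each copy to miss $I$. For any event $E$ determined by these copies,
\begin{equation}\label{change}
\PP(E)\ge e^{-kr}\,\PP_I(E).
\end{equation}

We sort the points according to the size of $a(x)$. Let
\[
n_1=100se^k,\qquad n_{i+1}=\exp[n_i^2]\quad(i\ge1),
\]
and
\[
W_0=\{x:a(x)>n_1^{-10}\},\qquad
W_i=\{x:n_{i+1}^{-10}<a(x)\le n_i^{-10}\}\quad(i\ge1).
\]
These sets do not depend on $I$. They partition $\{x:a(x)>0\}$, and
\begin{equation}\label{Wsize}
|W_0\cup\dots\cup W_i|\le s\,n_{i+1}^{10}\le n_{i+1}^{11}/100 .
\end{equation}

Put $j_0=\lfloor\log_2(L^2)\rfloor$. Say $I$ is of
\begin{align*}
&\text{\emph{type A} if}&&m(\{x:m(x)\ge2^{-j_0}\})\ge s/4;\\
&\text{\emph{type B} if}&&m(\{x\in W_0:m(x)<2^{-j_0}\})\ge s/4;\\
&\text{\emph{type C} if}&&m(W_1\cup W_2\cup\cdots)\ge s/2 .
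\end{align*}
Every $I$ is of at least one type.

For $y\ge1$, a \emph{$y$-batch} is a family of at most $\exp[C_0kLy]$ sets, each of size at least $ys/56$. Here $C_0$ is a universal constant, large enough to absorb the implied constants in the proofs of the next three claims.

\begin{claim}\label{CA}
The sets of type A are covered by a union of $2^{j/2}$-batches, one for each $j\in\{0,\dots,j_0\}$.
\end{claim}

\begin{claim}\label{CB}
The sets of type B are covered by a single $L$-batch.
\end{claim}

\begin{claim}\label{CC}
The sets of type C are covered by a union of $n_i^2$-batches, one for each $i\ge1$.
\end{claim}

The theorem follows from these claims. Let $\U$ be the union of all the batches and let $K_0=56(C_0+10)$. A $y$-batch contributes at most $e^{-10ky}$ to the sum in \eqref{corecost}. Since $2^{j/2}\ge1+j/3$ and $n_i^2\ge i$, the whole sum is at most
\[
\sum_{j\ge0}e^{-10k(1+j/3)}+e^{-10k}+\sum_{i\ge1}e^{-10ki}<4e^{-10k}<e^{-k}.
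\]

\begin{proof}[Proof of Claim~\ref{CA}]
For $I$ of type A let $H_j=\{x:m(x)\ge2^{-j}\}$. Then
\[
s/4\le m(H_{j_0})\le\sum_{j=0}^{j_0}2^{1-j}|H_j| .
\]
Since $\sum_{j\ge0}2^{-j/2}<7/2$, some $j\in\{0,\dots,j_0\}$ has
\begin{equation}\label{Hj}
|H_j|\ge2^{j/2}s/28 .
\end{equation}
We fix $j$ and cover all $I$'s satisfying \eqref{Hj} by one $2^{j/2}$-batch. Set
\[
D=2^{j/2}L,\qquad R=\lceil2^{-j/2}L\rceil+1,\qquad r=2^{j+2}R,\qquad
\eta=\frac{e^{-k-kD}}{20r^2}.
\]
Because $2^{-j/2}L\ge1$, these satisfy
\begin{equation}\label{params}
R-1\ge L^2/D\ge1,\qquad r\le12D,\qquad 1/\eta=e^{O(kD)} .
\end{equation}

We first enlarge $I$, using a greedily chosen ``fingerprint'' as in the container method \cite{KW,BMS,ST}. For $J\sub V$ let
\[
B(J)=\{x:\PP(x\in T,\ T\cap J=\emptyset)\le\eta\}.
\]
Start with $J=\emptyset$, and as long as there is a point in $I\sm B(J)$, add one such point to $J$. Each addition lowers $\PP(T\cap J=\emptyset)$ by more than $\eta$. So the process ends with
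\[
J\sub I\sub B(J)\qquad\text{and}\qquad|J|\le1/\eta .
\]
Since $J\sub I$,
\begin{equation}\label{smallm}
m(x)\le e^k\,\PP(x\in T,\ T\cap J=\emptyset)\le e^k\eta\qquad\forall x\in B(J).
\end{equation}
Let $\B$ be the family of sets $B(J)$ produced by the $I$'s satisfying \eqref{Hj}; it is enough to cover $\B$. Each point of $J$ has $a(x)>\eta$, and there are at most $s/\eta$ such points in $V$. Hence $|\B|\le e^M$, where, by \eqref{logs} and \eqref{params},
\[
M=\eta^{-1}\log(1+s/\eta)=e^{O(kD)} .
\]

Now let $T_1,\dots,T_r$ be independent copies of $T$, and let $U$ be the set of points belonging to at least $R$ of them. Fix an $I$ satisfying \eqref{Hj}, with fingerprint $J$. Under $\PP_I$, the number of copies containing a given $x\in H_j$ is binomial with mean $rm(x)\ge4R\ge8$. Chebyshev's inequality gives
\[
\PP_I(x\notin U)\le\frac{16}{9\,rm(x)}\le\frac29 ,
\]
and so, by Markov's inequality, $\PP_I(|U|<|H_j|/2)\le4/9$. On the other hand, \eqref{smallm}, \eqref{params} and \eqref{logs} give
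\[
\PP_I(U\cap B(J)\ne\emptyset)\le\sum_{x\in B(J)}(rm(x))^R
\le rs\Big(\frac{e^{-kD}}{20r}\Big)^{R-1}
\le\frac{s\,e^{-kL^2}}{20}\le\frac1{20}.
\]
As $4/9+1/20<1/2$, it follows from \eqref{change} and \eqref{Hj} that
\[
\PP\big(U\cap B(J)=\emptyset,\ |U|\ge2^{j/2}s/56\big)\ge e^{-kr}/2 .
\]
Lemma~\ref{sample} therefore covers $\B$ by at most $2e^{kr}(M+2)=e^{O(kD)}$ sets of size at least $2^{j/2}s/56$. This is a $2^{j/2}$-batch.
\end{proof}

\begin{proof}[Proof of Claim~\ref{CB}]
Let $r=2^{j_0}$, so that $L^2/2<r\le L^2$, and let
\[
U=(T_1\cup\dots\cup T_r)\cap W_0,
\]
with the $T_h$'s independent copies of $T$. We use the inequality
\begin{equation}\label{linear}
1-(1-\xi)^r\ge r\xi/2\qquad(0\le\xi\le1/r),
\end{equation}
which holds for every positive integer $r$. For $I$ of type B it gives $\E_I|U|\ge rs/8$. Since always $|U|\le rs$, we get $\PP_I(|U|\ge rs/16)\ge1/16$. Under $\PP_I$ the set $U$ misses $I$, so by \eqref{change},
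\[
\PP(U\cap I=\emptyset,\ |U|\ge L^2s/32)\ge e^{-kL^2}/16 .
\]

As $U\sub W_0$, only the trace $I\cap W_0$ matters. By \eqref{Wsize} and \eqref{logs} there are at most $e^M$ traces, where $M=n_1^{11}=e^{O(kL^2)}$. Lemma~\ref{sample}, applied to the traces of the sets of type B on the ground set $W_0$, gives a cover by $e^{O(kL^2)}$ subsets of $W_0$ of size at least $L^2s/32$. This is an $L$-batch.
\end{proof}

For type C the points of $T$ may be shared among arbitrarily many $W_i$'s, with no single $W_i$ getting a constant fraction. What saves us is that the information gained by conditioning on $\{T\cap I=\emptyset\}$ is shared among the $W_i$'s as well. We work in a $W_i$ whose share of the information is at most a constant times its share of the points.

\begin{proof}[Proof of Claim~\ref{CC}]
For $i\ge1$ let
\[
T^i=T\cap W_i\qquad\text{and}\qquad Z_i=T^{i-2}\cup T^{i-4}\cup\cdots,
\]
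where only positive superscripts are used (so $Z_1=Z_2=\emptyset$). Then
\begin{equation}\label{few}
\text{$Z_i$ takes at most $n_i$ values.}
\end{equation}
Indeed, for $i\ge3$ it is a subset of $W_1\cup\dots\cup W_{i-2}$ of size at most $s$, and by \eqref{Wsize} the number of such subsets is at most $n_{i-1}^{11s}\le\exp[n_{i-1}^2]=n_i$.

Fix $I$ of type C. When $\PP_I(Z_i=z)>0$, let $P_{i,z}$ and $Q_{i,z}$ be the laws of $T^i$ given $\{Z_i=z\}$ under $\PP$ and $\PP_I$ respectively, and set
\[
\sigma(i,z)=\frac1s\,\E_I\big[\,|T^i|\ \big|\ Z_i=z\big]\in[0,1],
\qquad
\Delta(i,z)=\KL(Q_{i,z}\|P_{i,z}).
\]
Let $\sum^*$ denote summation over the positive $i$'s of one parity. Since $I$ is of type C, we can choose the parity so that
\begin{equation}\label{sigsum}
{\sum}^*\,\E_I\,\sigma(i,Z_i)\ge1/4 .
\end{equation}
We also have
\begin{equation}\label{KLsum}
{\sum}^*\,\E_I\,\Delta(i,Z_i)\le k .
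\end{equation}
To see this, note that $Z_i$ carries the same information as $(T^{i-2},T^{i-4},\dots)$. So by the chain rule, the left side of \eqref{KLsum} is the relative entropy between the two joint laws of the $T^i$'s of the chosen parity. This is at most $k$, since $\PP_I\le e^k\PP$.

We assert that some pair $(i,z)$ satisfies
\begin{equation}\label{good}
\PP_I(Z_i=z)\ge n_i^{-2},\qquad\sigma(i,z)\ge1/n_i,\qquad\Delta(i,z)\le8k\,\sigma(i,z).
\end{equation}
By \eqref{few}, the pairs violating the first condition contribute at most $\sum_i1/n_i$ to the left side of \eqref{sigsum}. So do the pairs violating the second. By \eqref{KLsum}, those violating the third contribute at most $1/8$. Since $2\sum_i1/n_i<1/8$, the assertion follows.

Fix a pair as in \eqref{good} and drop it from the notation $\sigma,\Delta,P,Q$. Let $r=\lceil n_i^2/\sigma\rceil$, so that
\[
n_i^2\le r\sigma\le2n_i^2\qquad\text{and}\qquad r\le2n_i^3 .
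\]
Let $U$ be the union of an $r$-tuple of subsets of $W_i$, which we consider under both $Q^r$ and $P^r$. A point $x\in W_i$ lies in a sample from $Q$ with probability at most
\[
\frac{m(x)}{\PP_I(Z_i=z)}\le e^kn_i^{-10}n_i^2\le1/r .
\]
So under $Q^r$, \eqref{linear} gives $\E|U|\ge r\sigma s/2$. The samples have size at most $s$ and mean size $\sigma s$, and therefore
\[
\E|U|^2\le(r\sigma s)^2+r\sigma s^2\le2(r\sigma s)^2 .
\]
By the Paley--Zygmund inequality, $Q^r(|U|\ge r\sigma s/4)\ge1/32$. Samples from $Q$ miss $I$, so the event
\[
E=\{U\cap I=\emptyset,\ |U|\ge n_i^2s/4\}
\]
has $Q^r(E)\ge1/32$. Moreover $\KL(Q^r\|P^r)=r\Delta\le16kn_i^2$, and \eqref{KL} gives
\begin{equation}\label{PE}
P^r(E)\ge\exp\big[-32(16kn_i^2+1)\big].
\end{equation}

We have now attached to each $I$ of type C a triple $(i,z,r)$, and the law $P^r$ depends on $I$ only through this triple. For a given triple, apply Lemma~\ref{sample} on the ground set $W_i$ to the traces $I\cap W_i$ of the corresponding $I$'s. By \eqref{Wsize} we may take $M=n_{i+1}^{11}=\exp[11n_i^2]$. In view of \eqref{PE}, these $I$'s are covered by $\exp[O(kn_i^2)]$ sets of size at least $n_i^2s/4$. Finally, for each $i$ there are at most $2n_i^4$ possibilities for $(z,r)$, so the union of their covers is an $n_i^2$-batch.
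\end{proof}

\section{Proof of Theorem~\ref{LB}}\label{Lower}

The example plays random half-spaces against concentration of measure. This combination has been used for other extremal and integrality gap problems, for instance in \cite{BE,FLS}.

Let $b$ be a positive integer and $d=1000b^2$. Divide the cube $[-1,1]^d$ into
\begin{equation}\label{N}
N=(32b)^d
\end{equation}
congruent subcubes (``cells''), and let $V$ be the set of their centers. Then $V=-V$ and $0\notin V$. Each point of a cell is within Euclidean distance $\sqrt d/(32b)<1$ of its center. With $g$ a standard Gaussian vector in $\RR^d$, set
\[
\D=\{I\sub V:\ \PP(\langle g,x\rangle>0\ \ \forall x\in I)\ge1/10\}.
\]
This family is decreasing, contains $\emptyset$, and does not contain $V$.

The random set $T=\{x\in V:\langle g,x\rangle<0\}$ almost surely has size $N/2$, and it misses any given $I\in\D$ with probability at least $1/10$. Since $10e^{-3}<1/2$, the function $\lambda_S=10\,\PP(T=S)$ satisfies \eqref{frac} with $p=6/N$. Thus
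\begin{equation}\label{qfub}
q_f(\D)\le6/N .
\end{equation}

\begin{claim}\label{nocover}
If $\U$ consists of at most $e^{2b}/2$ subsets of $V$, each of size at least $N/(2b)$, then $\U$ does not cover $\D$.
\end{claim}

The claim gives the second part of Corollary~\ref{cont} at once, with $C=V\sm T$. To deduce Theorem~\ref{LB}, suppose $\sum_{U\in\U}(1-p)^{|U|}\le1/2$ for $p=b/N$. Each term is at least $e^{-2b}$, so $|\U|\le e^{2b}/2$. The term corresponding to $U$ is also at least $1-p|U|$, so $|U|\ge N/(2b)$. By the claim, $\U$ is not a cover. Hence $q(\D)>b/N$, and \eqref{qfub} gives
\[
q(\D)/q_f(\D)>b/6 .
\]
By \eqref{N}, $\log N=1000b^2\log(32b)$, so $b=\Theta(\sqrt{\log N/\log\log N})$.

For a general large $N$, use the largest $b$ for which $|V|\le N$, add $N-|V|$ new points, and take the family of all $I$ with $I\cap V\in\D$. This changes neither $q$ nor $q_f$, since a set containing a new point is of no use in covering the maximal members.

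\begin{proof}[Proof of Claim~\ref{nocover}]
Let $\gamma$ be the standard Gaussian measure on $\RR^d$. We use the inequality
\[
\int\exp[\dist(y,A)^2/4]\,d\gamma(y)\le1/\gamma(A),
\]
valid for all Borel sets $A$ of positive measure~\cite{Mau}. Let $\Phi$ be the standard normal distribution function. Applying $2\Phi-1$ in each coordinate is a $1$-Lipschitz map taking $\gamma$ to the normalized volume, $\vol$, on $[-1,1]^d$. So for Borel $A\sub[-1,1]^d$ and $h>0$,
\begin{equation}\label{conc}
\vol\{u:\dist(u,A)\ge h\}\le e^{-h^2/4}/\vol(A).
\end{equation}

For $U\in\U$ let $A_U$ be the union of the cells with centers in $U$, so that $\vol(A_U)\ge1/(2b)$. Choose $u$ uniformly from $[-1,1]^d$. By \eqref{conc}, the probability that $\dist(u,A_U)\ge4\sqrt b$ for some $U\in\U$ is at most
\[
(e^{2b}/2)\cdot2b\,e^{-4b}=b\,e^{-2b}<1/4 .
\]
Also, $\|u\|^2$ has mean $d/3$ and variance $4d/45$, so it is less than $d/4$ with probability at most $13/d<1/4$. We may therefore fix a vector $u$ and points $x_U\in U$ such that
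\[
\|u\|\ge\sqrt d/2\qquad\text{and}\qquad\|x_U-u\|\le5\sqrt b\quad\forall U\in\U .
\]

The set $I=\{x_U:U\in\U\}$ meets every member of $\U$, and it remains to check that $I\in\D$. We have
\[
\PP(\langle g,u\rangle>\sqrt d/2)\ge1-\Phi(1)>0.15,
\]
while for each $U\in\U$,
\[
\PP(\langle g,u-x_U\rangle\ge\sqrt d/2)\le\exp[-d/(200b)]=e^{-5b}.
\]
So with probability at least $0.15-e^{-3b}/2>1/10$, all the inner products $\langle g,x_U\rangle$ are positive.
\end{proof}

\section{Proof of Proposition~\ref{pc}}\label{Threshold}

For the example, split $V$ into $N/2$ pairs and let $\D$ consist of the sets containing no pair. Then $\mu_p(\D)=(1-p^2)^{N/2}$, so $p_c(\D)=\Theta(N^{-1/2})$. If $I$ is formed by picking one point at random from each pair, then $\PP(S\cap I=\emptyset)\le2^{-|S|}$ for every $S$. Averaging the first condition in \eqref{frac} gives $\sum_S\lambda_S2^{-|S|}\ge1$, and so $q_f(\D)\ge1/2$.

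For the upper bound we use a selection procedure of the kind introduced by Kleitman and Winston~\cite{KW}. Let $p=p_c(\D)$. We may assume $p\le1/2$, and also $\D\ne\{\emptyset\}$, since otherwise $q(\D)=p$. Put $n=\lceil8Np\rceil$; by \eqref{chain}, $n\le10Np$. Let $y_1,y_2,\dots$ be independent uniform points of $V$, and for $0\le i\le n$ define
\[
f(x_1,\dots,x_i)=\PP(\{x_1,\dots,x_i,y_{i+1},\dots,y_n\}\notin\D).
\]
A sample from $\mu_p$ can be generated as $\{y_1,\dots,y_\nu\}$, where $\nu$ is an independent Poisson variable of mean $-N\log(1-p)\le2Np$. Since $\PP(\nu>n)\le1/4$, the value of $f$ on the empty sequence is at least $1/4$.

Given a nonempty $I\in\D$, set $A_0=V$ and do the following for $i=1,\dots,n$. List the points $x\in A_{i-1}$ in decreasing order of $f(x_1,\dots,x_{i-1},x)$, breaking ties by a fixed order on $V$. Let $x_i$ be the first listed point that lies in $I$, let $\rho_i$ be the number of points listed before it, and delete these $\rho_i$ points to get $A_i$. (The point $x_i$ stays in $A_i$ and may be chosen again.) Finally let $U=V\sm A_n$. Then $U$ misses $I$, has size $\sum_i\rho_i$, and is determined by $(\rho_1,\dots,\rho_n)$.

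Since $\{x_1,\dots,x_n\}\sub I$, we have $f(x_1,\dots,x_n)=0$. So for some $i$,
\[
f(x_1,\dots,x_i)\le f(x_1,\dots,x_{i-1})-1/(4n).
\]
But $f(x_1,\dots,x_{i-1})$ is the average over $x\in V$ of $f(x_1,\dots,x_{i-1},x)\in[0,1]$. Hence at least $N/(4n)$ points $x$ give a larger value than $x_i$ does. None of these points is in $A_i$, and so $|U|\ge N/(4n)$.

Let $\U$ be the family of $U$'s obtained in this way; it covers $\D$. Put $t=16n/\sqrt N$. It is enough to show that $q(\D)\le t$, so we may assume $t\le1$. Summing over all sequences $(\rho_i)$,
\[
\sum_{U\in\U}e^{-t|U|}\le e^{-tN/(8n)}\,(1-e^{-t/2})^{-n}
\le\exp\big[-2\sqrt N+n\log(4/t)\big]<1/2,
\]
where the last step uses $n\log(4/t)=\frac{\sqrt N}{16}\,t\log(4/t)\le\sqrt N/8$. Thus $q(\D)\le1-e^{-t}\le t\le160\sqrt N\,p$.\qed

\begin{thebibliography}{99}

\bibitem{BMS} J.\ Balogh, R.\ Morris and W.\ Samotij, Independent sets in hypergraphs, \emph{J.\ Amer.\ Math.\ Soc.} \textbf{28} (2015), 669--709.

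\bibitem{BE} B.\ Bollob\'as and P.\ Erd\H{o}s, On a Ramsey--Tur\'an type problem, \emph{J.\ Combin.\ Theory Ser.\ B} \textbf{21} (1976), 166--168.

\bibitem{DK} B.\ DeMarco and J.\ Kahn, Note on a problem of M.\ Talagrand, \emph{Random Structures Algorithms} \textbf{47} (2015), 663--668.

\bibitem{DKP} Q.\ Dubroff, J.\ Kahn and J.\ Park, Note on a conjecture of Talagrand: expectation thresholds vs.\ fractional expectation thresholds, preprint, 2024.

\bibitem{FW} X.\ Fang and T.\ Wang, A log-star comparison between expectation threshold and fractional expectation threshold, arXiv:2609.30680.

\bibitem{FLS} U.\ Feige, M.\ Langberg and G.\ Schechtman, Graphs with tiny vector chromatic numbers and huge chromatic numbers, \emph{SIAM J.\ Comput.} \textbf{33} (2004), 1338--1368.

\bibitem{FP1} T.\ Fischer and Y.\ Person, Some results on fractional vs.\ expectation thresholds, \emph{Electron.\ J.\ Combin.} \textbf{32} (2025), P3.39.

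\bibitem{FP2} T.\ Fischer and Y.\ Person, Fractional vs.\ expectation thresholds: an exposition of a variation of OpenAI's proof of Talagrand's conjecture, arXiv:2612.46441.

\bibitem{FKNP} K.\ Frankston, J.\ Kahn, B.\ Narayanan and J.\ Park, Thresholds versus fractional expectation-thresholds, \emph{Ann.\ of Math.} \textbf{194} (2021), 475--495.

\bibitem{FKP} K.\ Frankston, J.\ Kahn and J.\ Park, On a problem of M.\ Talagrand, arXiv:2105.10905.

\bibitem{GHN} B.\ Gunby, X.\ He and B.\ Narayanan, Down-set thresholds, \emph{Random Structures Algorithms} \textbf{63} (2023).

\bibitem{KK} J.\ Kahn and G.\ Kalai, Thresholds and expectation thresholds, \emph{Combin.\ Probab.\ Comput.} \textbf{16} (2007), 495--502.

\bibitem{KW} D.\ J.\ Kleitman and K.\ J.\ Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{Lov} L.\ Lov\'asz, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} \textbf{13} (1975), 383--390.

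\bibitem{Mau} B.\ Maurey, Some deviation inequalities, \emph{Geom.\ Funct.\ Anal.} \textbf{1} (1991), 188--197.

\bibitem{OAI} OpenAI, Integral and fractional expectation thresholds are equivalent, preprint, 2026, github.com/openai/math.

\bibitem{Park} J.\ Park, A dimension-free comparison between expectation thresholds and fractional expectation thresholds, arXiv:2609.14681.

\bibitem{PP} J.\ Park and H.\ T.\ Pham, A proof of the Kahn--Kalai conjecture, \emph{J.\ Amer.\ Math.\ Soc.} \textbf{37} (2024), 235--243.

\bibitem{Pham} H.\ T.\ Pham, A sharp version of Talagrand's selector process conjecture and an application to rounding fractional covers, preprint, 2024.

\bibitem{ST} D.\ Saxton and A.\ Thomason, Hypergraph containers, \emph{Invent.\ Math.} \textbf{201} (2015), 925--992.

\bibitem{Tal} M.\ Talagrand, Are many small sets explicitly small?, \emph{Proc.\ 42nd ACM Symposium on Theory of Computing} (2010), 13--36.

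\end{thebibliography}

\end{document}
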